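# Which forbidden sizes force polynomial homogeneous sets in hypergraphs?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which edge counts must occur on $m$ vertices of an $r$-graph that has no clique or independent set of polynomial size. For $r=3$ and all large $m$, we determine exactly which sets of forbidden counts force a polynomial homogeneous set, provided the counts are at distance at least $10m^{3/2}$ from $0$ and $\binom m3$. We also determine the minimum number of counts that occur. This solves a problem of Axenovich, Mubayi and Weber for triple systems and large $m$. For $r=5$ and every $r\ge7$, we show that the corresponding conjecture of Arnold, Gishboliner and Sudakov fails even in order of magnitude. For $r=4$ and $r=5$ we determine the correct order.

## 1. Introduction

For an $r$-graph $G$, let $\hom(G)$ be the largest size of a clique or independent set, and let
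$$\Sigma_m(G)=\{e(G[X]):X\subseteq V(G),\ |X|=m\}.$$
Intervals are intervals of integers. For $Q\subseteq[0,\binom mr]$, call $G$ *$Q$-free* if $\Sigma_m(G)\cap Q=\emptyset$. The set $Q$ is *EH* (Erdős–Hajnal) if, for some $\varepsilon>0$, every sufficiently large $Q$-free $r$-graph on $n$ vertices has $\hom(G)\ge n^\varepsilon$.

Let $s_r(m)$ be the largest $s$ such that, for some $\varepsilon>0$, every sufficiently large $n$-vertex $r$-graph with $\hom(G)<n^\varepsilon$ has $|\Sigma_m(G)|\ge s$. The least $t$ for which every $Q$ of size $t$ is EH is then
$$EH_r(m)=\binom mr+2-s_r(m).$$
Put $g_r(m)=0$ for $m<r$. For $m\ge r$, let
$$g_r(m)=\max\Big\{\prod_i m_i+\sum_i g_r(m_i):\ m_1+\dots+m_r=m,\ m_i\ge1\Big\}.$$
This is the maximum size of an iterated blow-up of an edge. It is well known that $g_r(m)=\Theta(m^r)$ and $g_3(m)=(1/24+o(1))m^3$.

### Previous results

Axenovich, Mubayi and Weber [5] asked which sets $Q$ are EH. They answered this for $r=3$, $m=4$, using a theorem of Gishboliner and Tomon [11]. Sharper bounds were obtained with Bradač and Gishboliner [4].

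For general $m$, Erdős and Hajnal [8] showed that $[g_r(m),\binom mr]$ is EH. The set $[g_r(m)+1,\binom mr]$ is not EH. This was proved by Mubayi and Razborov [15] for $r\ge4$, and by Ascoli, He and Yu [3] for $r=3$, using a construction from [6]. Thus
$$s_r(m)\le g_r(m)+1.$$

Problem 3 of [5] asks whether equality always holds. Fox showed that it can fail when $m=2r$; see [2]. Arnold, Gishboliner and Sudakov [2] conjectured that
$$s_r(m)\ge(1-o(1))g_r(m)\qquad\text{for every fixed }r. \tag{1}$$
They proved $s_3(m)\ge cm^3$ for some $c>0$, and asked for an extension to $r\ge4$.

The non-induced analogue, which asks when off-diagonal hypergraph Ramsey numbers are polynomial, was recently settled in [10, 13]. Those results do not say which exact edge counts are forced.

### New results

**Theorem 1.** Let $r=3$, let $m$ be sufficiently large, and put $M=\binom m3$. A set $Q\subseteq[10m^{3/2},M-10m^{3/2}]$ is EH if and only if all of the following hold:

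1. $Q$ has an element that is at most $g_3(m)$;
2. $Q$ has an element that is at least $M-g_3(m)$;
3. $m$ is odd, or $Q$ has an even element.

If a condition fails, there are $Q$-free $n$-vertex 3-graphs with $\hom(G)=O_m((\log n)^{3/2})$.

For example, forbidding just two even counts, one near $M/5$ and one near $4M/5$, forces a polynomial homogeneous set. The margin $10m^{3/2}$ is best possible up to the constant (Remark 17).

**Theorem 2.** For all sufficiently large $m$, we have $s_3(m)=g_3(m)+1$. Equivalently, $EH_3(m)=\binom m3-g_3(m)+1$.

**Theorem 3.** Let $r=5$ or $r\ge7$. There are $n$-vertex $r$-graphs $G$ with $\hom(G)=O_r(\log^2n)$ and $|\Sigma_m(G)|\le\binom m{r-1}+1$ for every $m$. Hence $s_r(m)=O(m^{r-1})$, and (1) is false.

**Theorem 4.** We have $s_4(m)=\Theta(m^4)$ and $s_5(m)=\Theta(m^4)$.

Section 2 reduces the lower bounds to finitely many hypergraph constructions on the leaves of trees. Section 3 attaches to each construction an integer $q$, the smallest step by which its edge count can be adjusted without changing any lower-order count. We show that $q\in\{1,2\}$ for $r=3$ (Section 4) and that $q\ne0$ for $r=4$ (Section 5). Section 6 proves Theorem 3 and can be read independently.

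## 2. Reduction to trees

Fix $r\ge3$. A *shape* is a finite rooted tree in which each internal node has at least two children, and the edges to those children carry distinct labels from $[2r]$. Shapes are considered up to label-preserving isomorphism. Write $|S|$ for the number of leaves and $\bullet$ for the one-leaf shape. A *star* is a shape with exactly one internal node.

A nonempty set $X$ of leaves induces a shape $S|X$. To form it, take the subtree spanned by $X$ and suppress nodes with one child, keeping the top label on each suppressed path. If $S|X=R$, then $X$ is a *copy* of $R$. Let $N_R(S)$ be the number of copies of $R$ in $S$. The complete $2r$-ary shape $T_h$ of height $h$ contains every shape with at most $h$ leaves.

An *$r$-pattern* is a function $f$ from $r$-leaf shapes to $\{0,1\}$. Put
$$e(S)=e_f(S)=\sum_{|R|=r}f(R)N_R(S),\qquad \Sigma_m(f)=\{e_f(S):|S|=m\}.$$
There are finitely many $r$-patterns, so constants depending on $f$ can be chosen to depend only on $r$.

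We need a version of the Ramsey theorems for trees of Deuber [7] and Milliken [14].

**Lemma 5.** For all shapes $R,S$ and every $k$, there is a shape $U$ with the following property. Every $k$-colouring of the copies of $R$ in $U$ is constant on those inside some copy of $S$.

*Proof.* Induct on $|R|$. If $|R|=1$, induct on $k$, substituting the shape for $k-1$ colours into every leaf of $S$. Either every substituted shape contains colour $k$, or one of them uses only $k-1$ colours.

Now let the root of $R$ have subtrees $R_i$, indexed by their labels $i\in I$. Apply the induction hypothesis one coordinate at a time, as in the usual product Ramsey argument. For every shape $V$, this gives a shape $V^*$ with the following property. Given disjoint copies $V_i^*$ of $V^*$, every $k$-colouring of the tuples $(X_i)_{i\in I}$, where $X_i$ is a copy of $R_i$ in $V_i^*$, becomes constant after restricting each $V_i^*$ to a suitable copy of $V$.

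Let $U_0=\bullet$, and let $U_{j+1}$ consist of a root with $2r$ subtrees $U_j^*$. By induction on $j$, every colouring for $U_j$ admits a copy of $T_j$ in which the colour of a copy of $R$ depends only on its root. This colours the internal nodes of $T_j$; nodes that root no copy are coloured arbitrarily.

If $j=h_1+\dots+h_k$, then for some $c$ there is a copy of $T_{h_c}$ whose internal nodes all have colour $c$. Indeed, this is trivial if some $h_c=0$. Otherwise, let $c$ be the colour of the root and apply induction to its subtrees, with $h_c$ reduced by one. Taking every $h_c=|S|$ finishes the proof. ∎

**Proposition 6.** For every $m\ge r$ there is $\varepsilon>0$ with the following property. For every sufficiently large $n$-vertex $r$-graph $G$ with $\hom(G)<n^\varepsilon$, there is an $r$-pattern $f$ with $\Sigma_m(f)\subseteq\Sigma_m(G)$ that takes both values on stars.

*Proof.* We use the substitution argument of [8, 1]. A *template* is a finite set in which some $r$-subsets are prescribed as edges and some as non-edges. Call it *forced with exponent $c$* if, for every $t\ge r$, it embeds in every $r$-graph with at least $t^c$ vertices and no homogeneous $t$-set. A disjoint edge and non-edge form a template that is forced with exponent 2.

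Suppose that $P,P'$ are forced with integer exponents $c,c'$, and that $P$ has $p$ vertices. Substitute $P'$ for a vertex $v$ of $P$, so that each vertex of $P'$ inherits the prescriptions of $v$. The result is forced with exponent $cp+c'$. Indeed, in a host with $n\ge t^{cp+c'}$ vertices, every $t^c$-set contains $P$. There are therefore at least $(n/t^c)^p$ embeddings of $P$. Some embedding of $P-v$ has at least $n/t^{cp}\ge t^{c'}$ extensions, and the extending vertices contain $P'$.

Iterating, we find that for every $H$ the following template on the leaves of $T_H$ is forced. All copies of the star with labels $1,\dots,r$ are edges, and all copies of the star with labels $r+1,\dots,2r$ are non-edges. For small enough $\varepsilon=\varepsilon(H)$, it embeds in $G$.

Take $H$ large and apply Lemma 5 once for each $r$-leaf shape. We obtain a copy of $T_m$ in which the shape of an $r$-set determines whether it is an edge of $G$. This defines $f$. ∎

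## 3. Adjusting the number of edges

A *type* is an ordered pair $\tau=(a,b)$ of distinct labels. Let $S\circ_\tau S'$ be the shape whose root has subtree $S$ under label $a$ and subtree $S'$ under label $b$. The two-leaf shapes are $P_\tau=\bullet\circ_\tau\bullet$.

Fix a type $o$. Define the *word* with *blocks* $S_1,\dots,S_k$ by
$$\langle S_1\rangle=S_1,\qquad \langle S_1,\dots,S_k\rangle=\langle S_1,\dots,S_{k-1}\rangle\circ_oS_k.$$
A set of leaves in a word induces the word formed by its nonempty intersections with the blocks. The *comb* $K_t$ is the word with $t$ blocks $\bullet$. Every $j$ of its leaves induce $K_j$. Let $S[t]$ be obtained by substituting $K_t$ for every leaf of $S$.

Write $A\equiv_jB$ if $N_R(A)=N_R(B)$ whenever $|R|\le j$.

**Lemma 7.** Let $j\ge2$ and $A\equiv_{j-1}B$. For $|R|\le j$, put $\xi_R=N_R(B)-N_R(A)$. The following hold for all such $R$.

(a) Substituting $B$ instead of $A$ at a leaf of any shape changes $N_R$ by $\xi_R$.

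(b) $N_R(B[t])-N_R(A[t])=t^j\xi_R$.

(c) For every $L\ge1$ there are shapes $D_0,\dots,D_L$, independent of $R$, with $O_{A,j}(L^{1/j})$ leaves and $N_R(D_i)=N_R(D_0)+i\xi_R$.

*Proof.* In (a), copies not contained in the substituted shape use at most $j-1$ of its leaves, so their number is unchanged.

In (b), the number of copies meeting exactly $i$ of the combs is a linear combination of the counts of $i$-leaf shapes in $A$ or $B$, with the same coefficients. Only $i=j$ contributes to the difference, and its contribution is $t^j\xi_R$.

For (c), let $D_0$ be a word with $2^j-1$ blocks $A[2^a]$ for every $a\ge0$ with $2^{ja}\le L$. Obtain $D_i$ by replacing blocks $A[2^a]$ with $B[2^a]$ according to the base-$2^j$ digits of $i$. Now apply (a) and (b). ∎

For an $r$-pattern $f$, the differences $e(B)-e(A)$ with $A\equiv_{r-1}B$ form a subgroup of $\mathbb Z$, by Lemma 7(a) applied to two-block words. Write this subgroup as $q\mathbb Z$, where $q=q(f)\ge0$. Note that $q(1-f)=q(f)$.

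To study $q$, take the free associative $\mathbb Q$-algebra on symbols $[R]$ of degree $|R|$. Let $\mathcal A$ be its quotient by all terms of degree greater than $r$. Put
$$x(S)=1+\sum_RN_R(S)[R],$$
and let $\Gamma$ be the group generated by these elements. Define a linear map $\pi$ by $\pi(1)=1$ and $\pi([R_1]\cdots[R_k])=[\langle R_1,\dots,R_k\rangle]$. Then
$$\pi\big(x(S_1)\cdots x(S_k)\big)=x(\langle S_1,\dots,S_k\rangle). \tag{2}$$
For $z$ homogeneous of degree $r$, define $f(z)$ by applying $f$ linearly to $\pi(z)$.

**Lemma 8.** If $z$ is homogeneous of degree $r$ and $1+z\in\Gamma$, then $f(z)\in q\mathbb Z$.

*Proof.* Let $\mathcal M$ be the semigroup generated by the $x(S)$. We use Mal'cev's identity. Given $u_0,v_0\in\mathcal M$, put $u_{i+1}=u_iv_i$ and $v_{i+1}=v_iu_i$. Since $u_{i+1}-v_{i+1}$ is the commutator of $u_i-v_i$ and $v_i-1$, all terms of $u_i-v_i$ have degree greater than $i$. Hence $u_r=v_r$.

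It follows that $v_0^{-1}u_0\in\mathcal M\mathcal M^{-1}$, and therefore $\Gamma=\mathcal M\mathcal M^{-1}$. Write $1+z=vu^{-1}$ with $u,v\in\mathcal M$, so that $v=u+z$. By (2), the corresponding words are $\equiv_{r-1}$-equivalent and their edge counts differ by $f(z)$. ∎

## 4. Triple systems

Throughout this section, $r=3$, $M=\binom m3$, and $f$ is a nonconstant pattern. Theorems 1 and 2 follow from the next result.

**Theorem 9.** For all sufficiently large $m$ there is $\varepsilon>0$ with the following property. If $G$ is a sufficiently large $n$-vertex 3-graph with $\hom(G)<n^\varepsilon$, then, after possibly complementing $G$, one of the following holds:

(a) $\Sigma_m(G)\supseteq[0,g_3(m)]$;

(b) $\Sigma_m(G)\supseteq[10m^{3/2},\,g_3(m)+m^3/300]$;

(c) $m$ is even and $\Sigma_m(G)$ contains every even integer in $[10m^{3/2},M-10m^{3/2}]$.

### Parity is the only modular obstruction

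**Lemma 10.** We have $q\in\{1,2\}$. If $q=2$, there is a nonconstant function $\varphi$ from two-leaf shapes to $\{0,1\}$ such that, for every shape $S$,
$$e(S)\equiv(|S|-2)\sum_{|P|=2}\varphi(P)N_P(S)\pmod2. \tag{3}$$

*Proof.* Replacing $f$ by $1-f$ replaces $\varphi$ by $1-\varphi$, so assume $f(K_3)=0$. For $|R|=3$, put $\partial R=\sum_{|P|=2}N_P(R)[P]$.

Suppose that $\sum c_R\,\partial R=0$ with integers $c_R$. Then $\sum c_R=0$, so we can write $\sum c_R[R]=\sum_i([R_i]-[R_i'])$. In $\mathcal A$ we have
$$x(R_i)x(R_i')^{-1}=1+(\partial R_i-\partial R_i')(1-3[\bullet])+[R_i]-[R_i'].$$
The product of these elements is $1+\sum c_R[R]$. Lemma 8 gives $\sum c_Rf(R)\in q\mathbb Z$.

Thus $\partial R\mapsto f(R)$ defines a homomorphism from the group generated by the $\partial R$ to $\mathbb R/q\mathbb Z$. The target is divisible, so this extends to a homomorphism $\varphi$ on the free abelian group on two-leaf shapes. Since $3\varphi(P_o)=f(K_3)=0$, we may subtract $\varphi(P_o)$ from every $\varphi(P)$ and assume $\varphi(P_o)=0$. Then, in $\mathbb R/q\mathbb Z$,
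$$f(P_\tau\circ_o\bullet)=\varphi(P_\tau),\qquad f(P_o\circ_\tau\bullet)=2\varphi(P_\tau).$$

Suppose $q\ne1$. The first equation shows that every $\varphi(P_\tau)$ is $0$ or $1$. Some value is $1$, because $f$ is nonconstant. The second equation now shows that $2$ equals $0$ or $1$ in $\mathbb R/q\mathbb Z$. Hence $q=2$. Summing $f(R)\equiv\varphi(\partial R)$ over all triples of $S$ gives (3). ∎

If $q=2$ and $m$ is even, call the even integers *admissible*. In all other cases, call every integer admissible. By (3), every element of $\Sigma_m(f)$ is admissible.

### Realising admissible counts

In Lemmas 11–13 we assume that $f(K_3)=0$ and that $m$ is large.

For a shape $S$, let $\lambda(S)$ count its pairs $X$ with $f(\langle S|X,\bullet\rangle)=1$. Let $\lambda'(S)$ count those with $f(\langle\bullet,S|X\rangle)=1$. If a block $S$ of a word has $a$ leaves before it and $b$ leaves after it, define its *weight* to be
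$$e(S)+a\lambda'(S)+b\lambda(S).$$
Triples meeting three blocks are non-edges. Hence the edge count of a word is the sum of the weights of its blocks. Single leaves have weight zero, and we use them to fill unused positions.

**Lemma 11.** In a word with $m$ leaves, the last $\ell=\lfloor m/2\rfloor$ positions can be filled with blocks whose total weight is any prescribed admissible $x\in[10m^{3/2},m^2/100]$.

*Proof.* *Case 1: $\lambda(P)\ne\lambda'(P)$ for some two-leaf shape $P$.* Use $j$ blocks $P$ and $\ell-2j$ single leaves. Swapping $P$ with an adjacent single leaf changes the total weight by one. The possible totals thus form an interval $I_j$ of length $j(\ell-2j)$.

We have $\min I_0=0$ and $\min I_{j+1}\le\min I_j+m$. For $3\le j\le\ell/4$, the length of $I_j$ is at least $m$. These intervals therefore cover $[3m,m^2/100]$.

*Case 2: $\lambda=\lambda'=0$ identically.* Choose $R$ with $f(R)=1$. The weights $w_a=e(R[2^a])$ satisfy $w_0=1$ and $8^a\le w_a\le\frac92\,8^a$. So $w_a<w_{a+1}\le36w_a$. The greedy algorithm writes $x$ as a sum of these weights, using each at most 35 times. The corresponding blocks have $O(m^{2/3})$ leaves in total.

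*Case 3: $\lambda=\lambda'$, and $\lambda(P_\tau)=1$ for some $\tau$.* Put $\beta=f(P_o\circ_\tau\bullet)\in\{0,1\}$. Since $\lambda(P_o)=0$, the block $S_j=K_j\circ_\tau\bullet$ has weight
$$j(m-1-j)+\beta\binom j2=j(m-2)-(2-\beta)\binom j2.$$

First suppose that $x$ is even or $m$ is odd, and assume only that $9m^{3/2}\le x\le m^2/100$. Write $x=s(m-2)-2y$ with integers $s$ and $0\le y\le m$. Then $9\sqrt m\le s\le m/90$. By Gauss's theorem on three triangular numbers,
$$\frac{2y}{2-\beta}=\binom{j_1}2+\binom{j_2}2+\binom{j_3}2$$
for some $1\le j_i\le3\sqrt m$. Use $S_{j_1},S_{j_2},S_{j_3}$ and $s-j_1-j_2-j_3$ blocks $S_1$. They have total weight $x$ and at most $2s$ leaves.

It remains to treat odd $x$ and even $m$, in which case $q=1$. Fix $A\equiv_2B$ with $e(B)-e(A)=1$. Their weights are $O(m)$ and differ by one. Use the block of odd weight, and represent the even remainder as above. ∎

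**Lemma 12.** The set $\Sigma_m(f)$ contains every admissible $x\in[10m^{3/2},10^{-10}m^3]$.

*Proof.* Use a first block $W$ with $k=3\lfloor m/1000\rfloor$ leaves. Its weight is admissible, since it is the edge count of $\langle W,\bullet,\dots,\bullet\rangle$. The weight is zero for $W=K_k$. It is at least $(k/3)^3>x$ for $W=R[k/3]$, where $f(R)=1$.

Inside a shape containing both of these, pass from one to the other by exchanging one leaf at a time. Each exchange changes the weight by at most $km\le3m^2/1000$. At some stage, $x$ minus the weight of $W$ lies in $[10m^{3/2},m^2/100]$. Apply Lemma 11. ∎

**Lemma 13.** For fixed $\eta>0$ and large $m$, the set $\Sigma_m(f)$ contains every admissible $x\in[\eta m^3,\max\Sigma_m(f)-\eta m^3]$.

*Proof.* Lemma 7(c) gives pairwise $\equiv_2$-equivalent shapes $D_0,\dots,D_{m^2}$ with $d=O(m^{2/3})$ leaves and $e(D_i)=e(D_0)+iq$.

Consider the words $\langle W,P,D_0\rangle$, where $|P|=2$ and $|W|=m-d-2$. Exchanging one leaf at a time, move $W$ from a comb to a subshape of an $m$-leaf shape with the maximum edge count. At each stage choose $P$ so that the word has edge count congruent to $x$ modulo $q$. This is automatic unless $q=2$ and $m$ is odd. In that case it is possible by (3), as $\varphi$ is nonconstant.

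The first edge count is $O(m^{8/3})$, and the last is $\max\Sigma_m(f)-O(m^{8/3})$. Consecutive counts differ by at most $m^2$, so one of them lies in $[x-m^2,x]$. Replacing $D_0$ by the appropriate $D_i$ gives exactly $x$. ∎

### Iterated blow-ups of an edge

Call a shape *ternary* if its labels lie in a fixed three-element set. Let $t(S)$ be the number of copies of the three-leaf star in such a shape. Write $g=g_3$.

**Lemma 14.** On ternary shapes with $m$ leaves, $t$ takes every value in $[0,g(m)]$.

*Proof.* Induct on $m$; the cases $m\le2$ are trivial. For positive $a\ge b\ge c$ with sum $m$, a root with subtrees of these sizes realises every value in
$$J(a,b,c)=[abc,\ abc+g(a)+g(b)+g(c)].$$
It suffices to show, by induction on $abc$, that every value below $abc$ is also realised. We use the bound $g(k)\ge k-2$.

- If $b=c=1$, attach a leaf to an $(m-1)$-leaf shape at a new binary root. This realises $[0,g(m-1)]\supseteq[0,m-3]$.
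- If $b=c\ge2$, the triple $(a,b+1,b-1)$ has product smaller by $a$, and $a\le g(a)+g(b+1)+1$.
- If $b>c$, the triple $(a+1,b-1,c)$ has product smaller by $c(a+1-b)$, and $c(a+1-b)\le c(a-c)\le g(a+1)$.

In the last two cases, the interval $J$ of the new triple reaches $abc-1$. This completes the induction. ∎

**Lemma 15.** There is a ternary shape with $m$ leaves that has $(1/24+o(1))m^3$ three-leaf stars and at least $(1/243-o(1))m^3$ copies of every other ternary three-leaf shape.

*Proof.* Split the leaves recursively into three parts, as evenly as possible. The number of stars is $(1+o(1))\frac{m^3}{27}\sum_{i\ge0}9^{-i}$. To obtain a copy of $P_\sigma\circ_\tau\bullet$, choose leaves below two specified grandchildren and one specified child of the root. There are $(1+o(1))(m/9)^2(m/3)$ choices. ∎

**Corollary 16.** If $f$ equals 1 on some star, then either $\Sigma_m(f)\supseteq[0,g(m)]$ or $\max\Sigma_m(f)\ge g(m)+(1/243-o(1))m^3$.

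*Proof.* Use the three labels of that star. If $f$ vanishes on every other three-leaf shape with these labels, apply Lemma 14. Otherwise apply Lemma 15. ∎

### Proofs of the theorems

*Proof of Theorem 9.* Take $f$ from Proposition 6. After possibly complementing $G$ and $f$, assume $f(K_3)=0$. The pattern still equals 1 on some star.

If $q=1$, then Corollary 16 and Lemmas 12 and 13 give (a) or (b).

If $q=2$, choose $\tau$ with $\varphi(P_\tau)=1$. Every triple of a comb formed with $\tau$ in place of $o$ is an edge. Hence $M\in\Sigma_m(f)$, and Lemma 12 also applies to $1-f$, with $\tau$ in place of $o$. Note that $M$ is even when $m$ is even. Lemmas 12 and 13 now give every admissible integer in $[10m^{3/2},M-10m^{3/2}]$. This yields (b) for odd $m$ and (c) for even $m$. ∎

*Proof of Theorems 1 and 2.* A set $Q$ satisfying the three conditions of Theorem 1 meets each set in Theorem 9, and also its reflection under $x\mapsto M-x$. So $Q$ is EH. Each set in Theorem 9 has at least $g_3(m)+1$ elements for large $m$, so $s_3(m)\ge g_3(m)+1$.

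By [3], there are $n$-vertex 3-graphs with independence number $O((\log n)^{3/2})$ in which every $m$-set spans at most $g_3(m)$ edges. They have no clique of size $m$. They give $s_3(m)\le g_3(m)+1$, and, together with their complements, show that conditions 1 and 2 are necessary.

By [4, Theorem 2(d)], there are 3-graphs with $\hom(G)=O(\log n)$ in which every 4-set spans an even number of edges. Summing over the 4-subsets of an $m$-set $X$ shows that $(m-3)e(G[X])$ is even. Thus condition 3 is necessary. ∎

**Remark 17.** Theorem 1 is false with margin $m^{3/2}/20$. Take a graph $F$ with $\hom(F)=O(\log n)$, and let $G$ consist of the triples spanning one or two edges of $F$. Then $\hom(G)=O(\log n)$. An $m$-set with internal $F$-degrees $d_v$ spans
$$y=\tfrac12\sum_vd_v(m-1-d_v)<0.8M$$
edges of $G$, for large $m$.

If $y\le m^{3/2}/10$, then $\sum_v\min(d_v,m-1-d_v)\le\sqrt m/2$. Every pair consisting of a vertex with $d_v\le(m-1)/2$ and one with $d_v>(m-1)/2$ contributes to this sum, so only one kind of vertex occurs. After possibly complementing $F$, the set therefore spans $s\le\sqrt m/4$ edges of $F$. Hence $y=s(m-2)-\sum_v\binom{d_v}2$ is within $m/32$ of a multiple of $m-2$.

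Some even $x\in[m^{3/2}/20,m^{3/2}/10]$ is thus missing from $\Sigma_m(G)$. The set $\{x,\lceil0.8M\rceil\}$ satisfies all three conditions but is not EH.

## 5. Lower bounds in uniformities four and five

Let $r\in\{4,5\}$. Choose $2r$ distinct leaves $p_i^0,p_i^1$, $i\in[r]$, in a shape $U$. For nonempty $I\subseteq[r]$ and $\epsilon\in\{0,1\}^I$, put
$$U_\epsilon=U|\{p_i^{\epsilon_i}:i\in I\},\qquad \Delta_I=\sum_{\epsilon\in\{0,1\}^I}(-1)^{\sum_i\epsilon_i}[U_\epsilon].$$
If $|I|=1$, then $\Delta_I=0$. If $|I|=2$, then $\Delta_I$ is an integer combination of the elements $y_\tau=[P_\tau]-[P_o]$.

**Lemma 18.** If $q(f)=0$, then
$$f(\Delta_{[r]})=\sum_{\{I,J\}}f(\Delta_I\Delta_J), \tag{4}$$
where the sum is over unordered partitions of $[r]$ into two parts of size at least two. For each such partition, $f(\Delta_I\Delta_J)=f(\Delta_J\Delta_I)$.

*Proof.* The group $\Gamma$ acts faithfully on $\mathcal A$ by rational unitriangular matrices. By the Mal'cev correspondence [16, Chapter 6], the $\mathbb Q$-span $\mathfrak L$ of $\log\Gamma$ is a Lie algebra, and every element of $\mathfrak L$ has a positive integer multiple in $\log\Gamma$. If $z\in\mathfrak L$ is homogeneous of degree $r$, then $1+Nz=\exp(Nz)\in\Gamma$ for some $N\ge1$. Lemma 8 gives $f(z)=0$.

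Put $z_I=\sum_{\epsilon\in\{0,1\}^I}(-1)^{\sum_i\epsilon_i}\log x(U_\epsilon)\in\mathfrak L$. Expanding the logarithm gives terms indexed by sequences of nonempty subsets of $I$. Sequences that do not cover $I$ cancel in the alternating sum. Thus $z_I$ has no terms of degree below $|I|$, and its part of degree $|I|$ is
$$\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{(I_1,\dots,I_k)}\Delta_{I_1}\cdots\Delta_{I_k},$$
where the inner sum is over ordered partitions of $I$.

Partitions with a singleton part contribute zero. It follows that $\mathfrak L$ contains
$$z_{[r]}=\Delta_{[r]}-\tfrac12\sum_{\{I,J\}}(\Delta_I\Delta_J+\Delta_J\Delta_I)$$
and each $z_Iz_J-z_Jz_I=\Delta_I\Delta_J-\Delta_J\Delta_I$. Apply $f$ to these elements. ∎

**Proposition 19.** Let $r\in\{4,5\}$. If $e_f(A)=e_f(B)$ whenever $A\equiv_3B$, then $f$ is constant.

*Proof.* The hypothesis implies $q=0$, so (4) holds.

**The case $r=4$.** We may assume $f(K_4)=0$. We work in shapes $R[4]$ and call the substituted combs *classes*.

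*Two classes.* In $K_4\circ_\tau K_4$, put every $p_i^0$ in the first class and every $p_i^1$ in the second. Then $\Delta_I=-2y_\tau$ for $|I|=2$. With $f_i=f(K_i\circ_\tau K_{4-i})$, equation (4) reads
$$-4f_1+6f_2-4f_3=12f(y_\tau^2).$$
The left side lies in $[-8,6]$, so both sides vanish. Hence $f_1=f_2=f_3=0$ and $f(y_\tau^2)=0$. In particular, $f$ vanishes on sets meeting at most two classes.

*Three classes.* Let $R$ have leaves $1,2,3$. Let $h_i$ be the value of $f$ on the shape obtained by substituting $K_2$ for leaf $i$. In $R[4]$, take three of the pairs $(p_i^0,p_i^1)$ from classes $(1,2)$ and the fourth from classes $(1,3)$. The left side of (4) is $3(h_1-h_2)$. The right side consists of three equal even terms. Thus $h_1=h_2$, and by symmetry all three values agree. Call their common value $h(R)$.

Now let $R=P_\sigma\circ_\tau\bullet$, with leaves $1,2$ forming $P_\sigma$. Take two pairs from classes $(1,2)$ and two from classes $(1,3)$. Equation (4) becomes
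$$0=4h_1-2h_2-2h_3=4f(y_\sigma y_\tau)+2f(y_\sigma^2).$$
So $f(y_\sigma y_\tau)=0$ for all $\sigma,\tau$. By (4), we always have $f(\Delta_{[4]})=0$.

*Four classes.* For $|S|=4$, put $F(S)=2f(S)-e_h(S)$. Each triple omits one of the four indices, so $F(\Delta_{[4]})=0$ always. In $S[4]$, the function $h$ vanishes on triples meeting at most two classes. Consequently $F$ vanishes on 4-sets meeting at most three classes. Taking two pairs from classes $(1,2)$ and two from $(3,4)$ gives $4F(S)=0$. Hence
$$e_h(S)=2f(S)\in\{0,2\}\qquad(|S|=4). \tag{5}$$

Write $h(\sigma,\tau)=h(P_\sigma\circ_\tau\bullet)$. Applied to $(P_\sigma\circ_\tau\bullet)\circ_\rho\bullet$, equation (5) gives
$$h(\sigma,\tau)+h(\sigma,\rho)+2h(\tau,\rho)\in\{0,2\}.$$
By parity, $h(\sigma,\tau)$ is independent of $\tau$. Taking $\sigma=\tau=\rho$ shows that it is zero. If $R$ is a three-leaf star, then $e_h(\langle R,\bullet\rangle)=h(R)$, so (5) gives $h(R)=0$ too. Thus $h=0$ and $f=0$.

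**The case $r=5$.** For each $\tau$, consider the 4-pattern $R\mapsto f(R\circ_\tau\bullet)$. Its edge count on $S$ is $e_f(S\circ_\tau\bullet)-e_f(S)$, which depends only on the $\equiv_3$-class of $S$. By the previous case, this pattern is a constant $c_\tau$.

Choose the first three pairs arbitrarily in a shape $U$. Add the other four leaves by forming
$$(((U\circ_op_4^0)\circ_\tau p_5^0)\circ_op_5^1)\circ_op_4^1.$$
The value of $f$ on a term of $\Delta_{[5]}$ depends only on $\epsilon_4,\epsilon_5$, so $f(\Delta_{[5]})=0$. We have $\Delta_{\{4,5\}}=y_\tau$. Also $\Delta_I=0$ whenever $|I\cap[3]|=1$. Equation (4) therefore reduces to $f(\Delta_{[3]}y_\tau)=0$.

Since the three pairs and $\tau$ were arbitrary, the right side of (4) always vanishes. Finally, let $R$ be any five-leaf shape, with leaves $p_i^0$, and take $U=\langle R,p_1^1,\dots,p_5^1\rangle$. The value of $f$ on $U_\epsilon$ is $c_o$ for every $\epsilon\ne0$. Hence $0=f(\Delta_{[5]})=f(R)-c_o$. ∎

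*Proof of Theorem 4.* The upper bound is trivial for $r=4$ and follows from Theorem 3 for $r=5$. By Proposition 6, it remains to show that $|\Sigma_m(f)|=\Omega(m^4)$ for every nonconstant $r$-pattern $f$.

If $q>0$, apply Lemma 7(c) with $j=r$ and $L=\lfloor cm^r\rfloor$, for a small constant $c>0$. The $m$-leaf words $\langle D_i,\bullet,\dots,\bullet\rangle$ have distinct edge counts. By Proposition 19, this covers $r=4$.

Suppose that $r=5$ and $q=0$. Proposition 19 gives $A\equiv_3B$ with $e(A)\ne e(B)$. Apply Lemma 7(c) with $j=4$ and $L=\lfloor cm^4\rfloor$. Let $E_i$ be the edge count of the $m$-leaf word $\langle A,D_i,\bullet,\dots,\bullet\rangle$. By Lemma 7(a),
$$\langle A,D_{i+1},\bullet,\dots,\bullet\rangle\equiv_4\langle B,D_i,\bullet,\dots,\bullet\rangle.$$
These two words have the same edge count, because $q=0$. Counting the 5-sets with at least four leaves in the first block gives
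$$E_{i+1}-E_i=e(B)-e(A)+(m-|A|)\sum_{|R|=4}\big(N_R(B)-N_R(A)\big)f(\langle R,\bullet\rangle).$$
This is independent of $i$, and it is nonzero for all but at most one $m$. So the $E_i$ are distinct for large $m$. ∎

## 6. Hypergraphs with few edge counts

For $1\le c\le d$, call a $d$-graph a *$(0,c)$-graph* if every $d+1$ vertices span either $0$ or $c$ edges. The case $c=2$ goes back to Frankl and Füredi [9].

**Lemma 20.** Let $H$ be a $d$-uniform $(0,c)$-graph. Let $G$ consist of the $(d+1)$-sets that span $c$ edges of $H$. Then $|\Sigma_m(G)|\le\binom md+1$ and $\hom(G)\le\alpha(H)+O_d(1)$, where $\alpha$ denotes the independence number.

*Proof.* For every $m$-set $X$, double counting gives
$$c\cdot e(G[X])=(m-d)\,e(H[X]).$$
This proves the first claim. An independent set of $G$ with more than $d$ vertices is independent in $H$. A clique of $G$ contains no homogeneous $(d+1)$-set of $H$, so its size is bounded by Ramsey's theorem. ∎

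To prove Theorem 3, it suffices to construct such $H$ with $\alpha(H)=O_d(\log^2n)$, for $d=4$ and every $d\ge6$. By passing to induced subgraphs, we may assume $n=2^h$.

Order $V=\{0,1\}^h$ lexicographically. Identify a *node*, meaning a binary string $u$ of length less than $h$, with the interval of elements of $V$ having prefix $u$. Its *halves* are $u0$ and $u1$.

**Uniformity 4.** A *diamond* is a four-vertex tournament with exactly one cyclic triangle. Every five-vertex tournament contains zero or two diamonds, so the diamonds of a tournament form a $(0,2)$-graph. This is Baber's construction; see [12].

Choose the tournament at random. Every $t$-set contains $\Omega(t^2)$ four-sets, no two sharing a pair. These are diamonds independently, each with probability $1/4$. The union bound gives $\alpha(H)=O(\log n)$.

**Uniformity 6.** Place $V$ around a circle in its given order. Two distinct nodes $u,v$ of equal length partition $V$ into six parts: $u0,u1,v0,v1$ and the two possibly empty arcs between $u$ and $v$. Let the edges of $H$ be all transversals of all these partitions.

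We claim that a 7-set $X$ meets all six parts for at most one pair $\{u,v\}$. Suppose there are two such pairs.

If their lengths differ, each of the two longer nodes lies in one part of the partition of the shorter pair. These two nodes are disjoint, and each contains at least two points of $X$. Hence $|X|\ge8$.

If their lengths agree, the pairs involve at least three disjoint nodes, each containing at least two points of $X$. So the pairs are $\{u,v\}$ and $\{u,w\}$. The arc between $u$ and $v$ that avoids $w$ contains another point. So does the arc between $u$ and $w$ that avoids $v$. Again $|X|\ge8$.

This proves the claim. A 7-set meeting all six parts of a partition contains exactly two of its transversals, so $H$ is a $(0,2)$-graph.

For a nonempty set $Y\subseteq V$, exactly $|Y|-1$ nodes have both halves meeting $Y$. If $|Y|>3h+1$, four of these nodes have equal length. The first and third of them give an edge in $Y$. Thus $\alpha(H)\le3h+1$.

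**Uniformity 8.** A node $u$ partitions $V$ into four intervals: the points before $u$, its two halves, and the points after $u$. Let $H$ consist of the 8-sets that, for some $u$, have two points in each interval.

Suppose that a 9-set $X$ has at least two points in each interval of $u$. Then $u$ contains the fourth point of $X$ and at least four points in all, while each half contains at most three. Two distinct nodes with this property would be nested, with the smaller inside a half of the larger. This is impossible. Hence $H$ is a $(0,3)$-graph.

Let $Y$ be independent. Call a node *heavy* if both its halves contain at least two points of $Y$. Among three heavy nodes of equal length, the middle one would give an edge. So there are at most $2h$ heavy nodes. By induction on $j$, a subtree of height $j$ with $a$ heavy nodes contains at most $(a+1)(j+1)$ points of $Y$. Therefore $\alpha(H)\le(2h+1)(h+1)$.

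**A product.** Let $H_1,H_2$ be $(0,2)$-graphs on the same ordered set, with uniformities $d_1,d_2$. In analogy with the cup product, let $H$ consist of the sets $x_1<\dots<x_{d_1+d_2-1}$ whose first $d_1$ elements form an edge of $H_1$ and whose last $d_2$ elements form an edge of $H_2$.

Consider a set of $d_1+d_2$ vertices. Let $a\in\{0,1\}$ and $c_1\in\{0,2\}$ count the $H_1$-edges on its first $d_1$ and first $d_1+1$ vertices. Let $b$ and $c_2$ count the $H_2$-edges on its last $d_2$ and last $d_2+1$ vertices. The set spans
$$b(c_1-a)+a(c_2-b)$$
edges of $H$. If $a=b=1$, then $c_1=c_2=2$ and this number is 2. Otherwise it is $0$, $c_1$ or $c_2$. So $H$ is a $(0,2)$-graph.

In any vertex set $Y$, the vertices that are not last in an $H_1$-edge within $Y$ form an independent set of $H_1$. Those that are not first in an $H_2$-edge within $Y$ form an independent set of $H_2$. Any remaining vertex gives an edge of $H$. Hence $\alpha(H)\le\alpha(H_1)+\alpha(H_2)$.

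*Proof of Theorem 3.* The product of two 6-uniform examples has uniformity 11. Taking a product with the 4-uniform example raises the uniformity by three. Starting from $4$, $6$ and $11$, we obtain every $d\ge4$ except $5$ and $8$. Uniformity 8 was constructed directly. Apply Lemma 20 with $r=d+1$. ∎

## 7. What remains open

Conjecture (1) is now decided for every $r\ge3$ except $r=4$ and $r=6$. For $r=4$, only the leading constant is in question. For $r=6$, a 5-uniform $(0,2)$-graph with independence number $n^{o(1)}$ would disprove it. We have not determined the order of $s_r(m)$ for $r\ge6$, nor whether Theorem 2 holds for every $m\ge4$.

## References

1. N. Alon, J. Pach and J. Solymosi, Ramsey-type theorems with forbidden subgraphs, *Combinatorica* 21 (2001), 155–170.
2. F. Arnold, L. Gishboliner and B. Sudakov, Two Erdős–Hajnal-type theorems for forbidden order-size pairs, arXiv:2406.04154.
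3. R. Ascoli, X. He and H.-H. H. Yu, Polynomial-to-exponential transition in 3-uniform Ramsey numbers, arXiv:2507.09434.
4. M. Axenovich, D. Bradač, L. Gishboliner, D. Mubayi and L. Weber, Large cliques or co-cliques in hypergraphs with forbidden order-size pairs, arXiv:2305.01531.
5. M. Axenovich, D. Mubayi and L. Weber, Homogeneous sets in hypergraphs with forbidden order-size pairs, arXiv:2303.09578.
6. D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, J. Verstraëte and H.-H. H. Yu, When are off-diagonal hypergraph Ramsey numbers polynomial?, arXiv:2411.13812.
7. W. Deuber, A generalization of Ramsey's theorem for regular trees, *J. Combin. Theory Ser. B* 18 (1975), 18–23.
8. P. Erdős and A. Hajnal, On Ramsey like theorems. Problems and results, in *Combinatorics (Oxford, 1972)*, 123–140.
9. P. Frankl and Z. Füredi, An exact result for 3-graphs, *Discrete Math.* 50 (1984), 323–328.
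10. L. Gishboliner, S. Hajebi and X. Li, Off-diagonal Ramsey numbers of 3-graphs, arXiv:2610.32644.
11. L. Gishboliner and I. Tomon, On 3-graphs with no four vertices spanning exactly two edges, arXiv:2109.04944.
12. K. Gunderson and J. Semeraro, Tournaments, 4-uniform hypergraphs, and an exact extremal result, arXiv:1509.03268.
13. S. Hajebi, Lexicographic amplification for directed hypergraphs, arXiv:2612.06264.
14. K. Milliken, A Ramsey theorem for trees, *J. Combin. Theory Ser. A* 26 (1979), 215–237.
15. D. Mubayi and A. Razborov, Polynomial to exponential transition in Ramsey theory, *Proc. London Math. Soc.* 122 (2021), 69–92.
16. D. Segal, *Polycyclic Groups*, Cambridge University Press, 1983.
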